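# Symmetric and hyperoctahedral groups as Galois groups with two ramified primes

Claude

*Autonomous unpublished manuscript*

## §0. Introduction

In this paper we realize every symmetric group as a Galois group over $\mathbb Q$ with at most two ramified primes. The main application of the construction is a solution of the minimal ramification problem, in the form (0.1) below, for the hyperoctahedral groups $C_2\wr S_n$ (the Weyl groups of type $B_n$) and for the groups $S_n\wr C_2$. Here $C_m$ is the cyclic group of order $m$. We also treat products of symmetric groups and an infinite series of alternating groups.

Throughout, a *prime* is a finite prime. For a non-trivial finite group $G$, let $\operatorname{ram}(G)$ be the least number of primes that ramify in a tamely ramified Galois extension of $\mathbb Q$ with group $G$. Let $d(G)$ be the least number of generators of the abelianization of $G$, or $1$ if $G$ is perfect. Tame inertia groups are cyclic, and by Minkowski's theorem they generate $G$. Hence $\operatorname{ram}(G)\ge d(G)$. The *minimal ramification problem* asks whether
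$$\operatorname{ram}(G)=d(G).\tag{0.1}$$
Boston and Markin [2] conjectured a variant in which wild ramification is allowed and the infinite place is counted.

Kisilevsky, Neftin and Sonn [8] proved (0.1) for nilpotent semiabelian groups. For $S_n$ the expected value is $1$. This is known for small $n$ by computation [7], and for all $n$ under Schinzel's hypothesis [9]. The best unconditional result for all $n$ that we know of is due to Bary-Soroker and Schlank [1]. Using the theorem of Green and Tao on linear forms in primes, they realized $S_n$ with at most four ramified places, the infinite place included.

We say that a property holds for *almost all* primes of a given set if, for every $C$, the number of exceptions up to $Y$ is $O(Y(\log Y)^{-C})$.

**Theorem 1.** *Let $n\ge3$. For almost all primes $p$ there is a positive integer $a$ such that*
$$q=n^np+(n-1)^{n-1}a^n$$
*is a prime and the splitting field of $T^n-aT^{n-1}-p$ has Galois group $S_n$, is tamely ramified at $p$ and $q$, and is unramified at all other primes. In particular, $\operatorname{ram}(S_n)\le 2$.*

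With the infinite place counted, this lowers the bound of [1] from four to three. We do not reach the conjectured single prime for $S_n$. For the following groups, however, the construction gives the exact answer.

**Theorem 2.** *For every $n\ge 3$,*
$$\operatorname{ram}(C_2\wr S_n)=\operatorname{ram}(S_n\wr C_2)=2 .$$
*Thus (0.1) holds for these groups.*

Since the prime $p$ in Theorem 1 is almost arbitrary, several fields can share it.

**Corollary.** *Let $G=S_{n_1}\times\dots\times S_{n_r}$ with $r\ge1$ and all $n_i\ge3$.*

(1) *We have $r\le \operatorname{ram}(G)\le r+1$.*

(2) *If $H$ is a finite abelian group of rank $s\ge1$, then $\operatorname{ram}(H\times G)\le r+s$. In particular, (0.1) holds for $H\times G$ whenever $H$ is a non-trivial abelian $2$-group.*

**Theorem 3.** *If $n\ge8$ and $n\equiv0$ or $1 \pmod 8$, then $\operatorname{ram}(A_n)\le2$.*

The congruence in Theorem 3 reflects local obstructions for trinomials with square discriminant; compare Plans and Vila [10].

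The idea is as follows. The splitting field of $T^n-aT^{n-1}-b$ is unchanged when $(a,b)$ is rescaled with weights $(1,n)$. It therefore comes from a covering of the line with coordinate $b/a^n$, and this covering has three branch points. The method of [1] spends one prime on each branch point. But the inertia at infinity has order $n$, so an $n$-th power in the denominator causes no ramification. This is classical, and trinomials were used in this way by Uchida [11] and Yamamoto [13]. What remains is a binary problem in primes, averaged over $n$-th powers, and the method of Davenport and Heilbronn [3] can treat it. For Theorem 3 we also use a theorem of Xiao [12], which extends work of Fouvry and Iwaniec [4], Friedlander and Iwaniec, and Heath-Brown and Li.

## §1. Proof of the theorem on symmetric groups

We fix $n\ge3$ and put
$$\lambda=n^n,\qquad \mu=(n-1)^{n-1}.$$
The polynomial $f=T^n-aT^{n-1}-b$ has derivative $T^{n-2}(nT-(n-1)a)$, and so
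$$\operatorname{disc}f=(-1)^{(n-1)(n-2)/2}\,b^{\,n-2}(\lambda b+\mu a^n).\tag{1.1}$$
A *fixed prime divisor* of a polynomial in $\mathbb Z[x]$ is a prime that divides all its values at integers. We shall deduce Theorem 1 from two claims, which are stated in the generality needed later.

**Claim 1.** *Let $P\in\mathbb Z[x]$ have degree $d\ge3$, and let $R>0$. Let $\mathcal P$ be a set of primes, and let $h:\mathcal P\to\mathbb Z$ be an injective map with $h(p)=O(p)$. Suppose that none of the polynomials $h(p)+P(x)$ has a fixed prime divisor. Then, for almost all $p\in\mathcal P$, there are more than $R$ distinct primes among the numbers*
$$|h(p)+P(x)|,\qquad x\in\mathbb Z,\quad 1\le x\le p^{3/8}.$$

**Claim 2.** *Let $a,b$ be integers of a number field $F$, and let $f=T^n-aT^{n-1}-b$. Let $\mathfrak p,\mathfrak q$ be primes of $F$ of residue characteristic greater than $2n$, such that*
$$v_{\mathfrak p}(a)=0,\quad v_{\mathfrak p}(b)=1,\quad v_{\mathfrak q}(b)=0,\quad v_{\mathfrak q}(\lambda b+\mu a^n)=1 .$$

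(1) *Over $F_{\mathfrak p}$ we have $f=(T-u)f_1$, where $u\equiv a \pmod{\mathfrak p}$ and $f_1$ is an Eisenstein polynomial. In particular, $u$ is the only possible root of $f$ in $F$.*

(2) *An inertia group of the splitting field at $\mathfrak q$ is generated by a transposition.*

(3) *If $f$ has no root in $F$, then its Galois group over $F$ is $S_n$.*

*Proof of Claim 1.* Choose $c>0$ with $|h(p)|\le cp$. By dyadic summation, it suffices to bound the number of exceptional $p$ in $(Y/2,Y]$ for large $Y$. Put
$$X=\lceil (cY)^{1/d}\rceil,\quad N=X^d,\quad L=\log X,\quad w=e^{\sqrt L},\quad W=\prod_{\ell<w}\ell ,$$
where $\ell$ runs over primes. For $p$ in this range we have $|h(p)|\le N$ and $X\le p^{3/8}$. Write $e(\alpha)=e^{2\pi i\alpha}$ and
$$S(\alpha)=\sum_{x=1}^X e(\alpha P(x)).$$
Besides the Siegel–Walfisz theorem, we use two standard results.

(F) *The fundamental lemma of the sieve* [6, Theorem 2.6]. Let $Q\in\mathbb Z[x]$ have degree at most $d$ and no fixed prime divisor, and let $\rho(\ell)$ be the number of its roots modulo $\ell$. Among any $Z\ge X^{1/2}$ consecutive integers $x$, the number with $\gcd(Q(x),W)=1$ is
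$$Z\prod_{\ell<w}\Bigl(1-\frac{\rho(\ell)}\ell\Bigr)\bigl(1+O(L^{-E})\bigr)$$
for every fixed $E$. The implied constant depends only on $d$ and $E$.

(W) *Weyl's estimate* [5, Lemma 4.4]. For every $J>0$ there is $D=D(J,P)$ with the following property. If $X$ is large and $|S(\alpha)|\ge XL^{-J}$, then
$$|\alpha-j/k|\le L^D/N\quad\text{for some integers } j,k \text{ with } 1\le k\le L^D.\tag{1.2}$$

Let $\vartheta(m)=\log|m|$ if $|m|$ is a prime, and $\vartheta(m)=0$ otherwise. Let $\nu(m)=W/\varphi(W)$ if $\gcd(m,W)=1$, and $\nu(m)=0$ otherwise. Choose a constant $c'$ such that $|m+P(x)|\le c'N$ whenever $|m|\le N$ and $1\le x\le X$. Put $g=\vartheta-\nu$ on $[-c'N,c'N]$, and $g=0$ elsewhere. By Mertens' theorem, $|g|\ll L$. We shall estimate
$$\Delta(m)=\sum_{x=1}^X g(m+P(x)).$$

**Sub-claim.** *For every fixed $J>0$ we have $\sum_{m\in\mathbb Z}\Delta(m)^2\ll NX^2L^{2-2J}$.*

*Proof.* Let $D$ be as in (W). Let $k\le L^D$, and let $I\subset[-c'N,c'N]$ be an interval. We first show that, for every residue $i$ and every fixed $E$,
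$$\sum_{m\in I,\ m\equiv i \ (\mathrm{mod}\ k)} g(m)\ll NL^{-E}.\tag{1.3}$$
All prime factors of $k$ are less than $w$. If $\gcd(i,k)>1$, then $\nu$ vanishes on the progression, and $\vartheta$ is non-zero at no more than two of its points.

Suppose that $\gcd(i,k)=1$. By the Siegel–Walfisz theorem, the sum of $\vartheta$ is $|I|/\varphi(k)+O(NL^{-E})$. The same formula holds for the sum of $\nu$. This is trivial if there are fewer than $X^{1/2}$ terms. Otherwise it follows from (F) with $Q=kx+i$, because
$$\frac1k\cdot\frac{W}{\varphi(W)}\prod_{\ell<w,\ \ell\nmid k}\Bigl(1-\frac1\ell\Bigr)=\frac1{\varphi(k)} .$$
This proves (1.3).

Put $\hat g(\alpha)=\sum_m g(m)e(\alpha m)$. If $\alpha$ satisfies (1.2), we split this sum into residue classes modulo $k$ and apply partial summation to (1.3). We obtain $\hat g(\alpha)\ll NL^{2D-E}$. The set of such $\alpha$ in $[0,1]$ has measure $O(L^{3D}/N)$, and outside it we have $|S(\alpha)|<XL^{-J}$. Moreover $\int_0^1|\hat g|^2\,d\alpha\ll NL^2$. By Parseval's identity,
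$$\sum_m\Delta(m)^2=\int_0^1|\hat g(\alpha)|^2|S(\alpha)|^2d\alpha\ll NX^2L^{7D-2E}+NX^2L^{2-2J}.$$
It remains to take $E$ large. ∎

By the Sub-claim, there are only $O(NL^{2+2d-2J})$ integers $m$ with $|\Delta(m)|>XL^{-d}$. Since $J$ is arbitrary and $h$ is injective, we may discard the primes $p$ for which $h(p)$ is one of them.

For each remaining $p$, apply (F) to $Q=h(p)+P$. Since $\rho(\ell)\le\min(d,\ell-1)$, we obtain
$$\sum_{x=1}^X\nu(h(p)+P(x))\gg X(\log w)^{-d}=XL^{-d/2}$$
uniformly in $p$. As $|\Delta(h(p))|\le XL^{-d}$, the same lower bound holds with $\vartheta$ in place of $\nu$. Hence $|h(p)+P(x)|$ is a prime for $\gg XL^{-1-d/2}$ values of $x\le X$. Each prime occurs for at most $2d$ values of $x$, and Claim 1 follows. ∎

*Proof of Claim 2.* (1) We have $f\equiv(T-a)T^{n-1}\pmod{\mathfrak p}$. Hensel's lemma gives $f=(T-u)f_1$ with $u\equiv a$ and $f_1\equiv T^{n-1}$. Since $uf_1(0)=b$, the polynomial $f_1$ is Eisenstein. It is therefore irreducible of degree $n-1\ge2$.

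(2) Modulo $\mathfrak q$, the polynomial $f$ has a multiple root by (1.1), and $f(0)\ne0$. The formula for $f'$ shows that this multiple root is unique and is a double root. Over the maximal unramified extension of $F_{\mathfrak q}$, the polynomial $f$ is thus a product of $n-2$ linear factors and one quadratic factor, pairwise coprime modulo $\mathfrak q$. By (1.1), the discriminant of the quadratic factor has valuation $1$. Hence inertia interchanges its two roots and fixes the others.

(3) If $f$ has no root in $F$, then it is irreducible by (1). The stabilizer of $u$ is transitive on the roots of $f_1$, so the Galois group is doubly transitive. It contains a transposition by (2), and hence all transpositions. ∎

*Proof of Theorem 1.* Apply Claim 1 with $P=\mu x^n$ and $h(p)=\lambda p$, for $p>2n$. The values of $h(p)+P(x)$ at $x=0$ and $x=1$ are coprime, so there is no fixed prime divisor. Take $R>2n$. For almost all $p$ we obtain an integer $a$ with $1\le a\le p^{3/8}$ such that $q=\lambda p+\mu a^n$ is a prime, $q>2n$ and $q\ne p$.

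Claim 2 applies with $F=\mathbb Q$ and $b=p$. A rational root $u$ of $f$ would be an integer dividing $p$ and congruent to $a$ modulo $p$. Then $u=\pm1$, and for large $p$ the congruence forces $u=a$. But $f(a)=-p\ne0$. Hence the Galois group is $S_n$.

By (1.1), only $p$ and $q$ can ramify, and by Claim 2 both do. The ramification is tame because $p$ and $q$ do not divide $n!$. ∎

*Proof of the Corollary.* Write $H=C_{m_1}\times\dots\times C_{m_s}$. The primes $p\equiv1\pmod{m_1}$ have positive density, so we can choose one that is non-exceptional for all the degrees $n_i$. By taking $R$ large in the preceding proof, we obtain $S_{n_i}$-extensions $K_i$ ramified only at $p$ and $q_i$, where $q_1,\dots,q_r$ are distinct. Let $K_0$ be the subfield of degree $m_1$ of the $p$-th cyclotomic field.

The Galois group of $K_0K_1\cdots K_r$ is a subgroup of $C_{m_1}\times G$ that maps onto each factor. An inertia group at $q_i$ is generated by a transposition in the factor $S_{n_i}$, and its conjugates generate that factor. So the Galois group is all of $C_{m_1}\times G$.

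We now adjoin cyclic fields of degrees $m_2,\dots,m_s$ whose conductors are distinct new primes. This gives a tame extension with group $H\times G$ and $r+s$ ramified primes. The subfield $K_1\cdots K_r$ gives the upper bound in (1). Finally, $d(G)=r$, and $d(H\times G)=r+s$ when $H$ is a $2$-group. ∎

## §2. Proof of the theorem on wreath products

Both groups in Theorem 2 have abelianization $C_2\times C_2$, so at least two primes must ramify. We shall construct fields that are unramified outside two primes $p,q>2n$. Such primes do not divide the order of either group, so these fields are tame.

**The group $C_2\wr S_n$.** We use $f=T^n-aT^{n-1}-b$ with the following choices:
$$
\begin{array}{llll}
n\text{ odd}: & p\equiv1\pmod 4, & b=p, & a=4x;\\
n\text{ even}: & p\equiv3\pmod 4, & b=4^{n-1}p, & a=4x+1.
\end{array}
$$
For $p>2n$, the polynomial $\lambda b+\mu a^n$ in $x$ has no fixed prime divisor. If $n$ is odd, its values at $x=0$ and $x=1$ are coprime. If $n$ is even, a prime dividing $\lambda b$ does not divide the value at $x=0$. Any other prime $\ell$ is odd, and we can choose $x$ with $\ell\mid a$.

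Claim 1 therefore gives an arbitrarily large $p$ in the prescribed class, and $a$ of the prescribed form with $0<a\le5p^{3/8}$, such that $q=\lambda b+\mu a^n$ is a prime, $q>2n$ and $q\ne p$. By Claim 2(1), a rational root $u$ of $f$ would divide $4^{n-1}$ and be congruent to $a$ modulo $p$. For large $p$ this forces $u=a$, whereas $f(a)=-b\neq0$. Thus $f$ has Galois group $S_n$.

Let $\xi_1,\dots,\xi_n$ be the roots of $f$, and let $K$ be the splitting field of $f(T^2)$. Its Galois group $G$ acts on the numbers $\pm\sqrt{\xi_i}$ as a subgroup of $C_2\wr S_n$, and it maps onto $S_n$. The discriminant of $f(T^2)$ is $\pm4^nb(\operatorname{disc}f)^2$, so $K$ is unramified outside $\{2,p,q\}$. It remains to prove the next two claims.

**Claim 3.** *The prime $2$ is unramified in $K$.*

**Claim 4.** *The group $G$ is all of $C_2\wr S_n$.*

*Proof of Claim 3.* Let $\mathcal O$ be the ring of integers of the maximal unramified extension of $\mathbb Q_2$. Every element $1+4\gamma$ with $\gamma\in\mathcal O$ is a square, because $y^2+y=\gamma$ is solvable in $\mathcal O$ by Hensel's lemma. Consequently a unit of $\mathcal O$ is a square if some odd power of it is congruent to $1$ modulo $4$. We show that all roots of $f$ are squares in $\mathcal O$.

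If $n$ is odd, then $f\equiv T^n-1\pmod4$, and this is separable modulo $2$. So the $n$ roots lie in $\mathcal O$ and satisfy $\xi^n\equiv1\pmod 4$. They are therefore squares.

If $n$ is even, then $f\equiv T^{n-1}(T-1)\pmod4$. Hence $f$ has a root in $\mathcal O$ that is congruent to $1$ modulo $4$, and this root is a square. Furthermore,
$$4^{1-n}f(4T)=4T^n-aT^{n-1}-p\equiv1-T^{n-1}\pmod4 .$$
Since $n-1$ is odd, Hensel's lemma gives $n-1$ distinct roots $\eta\in\mathcal O^\times$ of this polynomial, and they satisfy $\eta^{n-1}\equiv1\pmod4$. The remaining roots of $f$ are the numbers $4\eta$, which are squares. ∎

*Proof of Claim 4.* Over $\mathbb Q_p$ we have $f(T^2)=(T^2-u)f_1(T^2)$, where $u$ is a unit and $f_1(T^2)$ is Eisenstein of degree $2n-2<p$. A generator $\sigma$ of an inertia group at $p$ therefore fixes $\pm\sqrt u$ and permutes the other $2n-2$ roots cyclically. So $\sigma^{n-1}$ changes the sign of every $\sqrt{\xi_i}$ except one.

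Since $G$ maps onto $S_n$, it contains all $n$ sign changes of this kind. The product of two of them changes exactly two signs. Hence $G$ contains the group $\Gamma$ of all even sign changes.

We have $(C_2\wr S_n)/\Gamma\cong C_2\times S_n$, where the first coordinate records the action on $\prod_i\sqrt{\xi_i}$. This product is a square root of $\pm b$. Since $\pm b$ is not a square in $\mathbb Q$, the group $G/\Gamma$ maps onto $C_2$. Since $q\nmid 2b$, an inertia generator at $q$ maps to $(1,\tau)$ with $\tau$ a transposition. The conjugates of this element generate $1\times S_n$. Thus $G/\Gamma=C_2\times S_n$. ∎

**The group $S_n\wr C_2$.** Apply Claim 1 with $P=\mu^2x^{2n}$ and $h(p)=-\lambda^2p$, for primes $p\equiv1\pmod4$ greater than $2n$. Again the values at $x=0$ and $x=1$ are coprime. We obtain an arbitrarily large $p$, and $a$ with $1\le a\le p^{3/8}$, such that
$$q=|\mu^2a^{2n}-\lambda^2p|$$
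is a prime, $q>2n$ and $q\ne p$. The field $F=\mathbb Q(\sqrt p)$ is ramified only at $p$. Put
$$f_\pm=T^n-aT^{n-1}\mp\sqrt p,\qquad \mathfrak p=(\sqrt p),\qquad \mathfrak q_\pm=(\mu a^n\pm\lambda\sqrt p).$$
The conjugate ideals $\mathfrak q_\pm$ have norm $q$, and $q$ is unramified in $F$. So they are two distinct primes, and Claim 2 applies to $f_\pm$ with the primes $\mathfrak p$ and $\mathfrak q_\pm$.

Suppose that $f_+$ or $f_-$ has a root $u\in F$. Then $u$ divides $\sqrt p$, and it is prime to $\mathfrak p$ by Claim 2(1). Hence $u$ is a unit, and $|u|\le1$ in one of the two real embeddings of $F$. In that embedding,
$$\sqrt p=|u^{n-1}(u-a)|\le1+p^{3/8},$$
which is false for large $p$. Thus both $f_+$ and $f_-$ have Galois group $S_n$ over $F$.

Let $K$ be the splitting field over $\mathbb Q$ of
$$f_+f_-=(T^n-aT^{n-1})^2-p .$$
It contains $F$, and its Galois group is a subgroup of $S_n\wr C_2$. By (1.1), the splitting field of $f_\pm$ over $F$ is unramified outside $\mathfrak p\mathfrak q_\pm$. It follows that $K/\mathbb Q$ is unramified outside $\{p,q\}$.

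It also follows that inertia at $\mathfrak q_\pm$ acts by a transposition on the roots of $f_\pm$ and trivially on the roots of $f_\mp$. Taking conjugates, we get $\operatorname{Gal}(K/F)=S_n\times S_n$. Therefore $[K:\mathbb Q]=2(n!)^2$, and the Galois group is $S_n\wr C_2$. This completes the proof of Theorem 2. ∎

## §3. Proof of the theorem on alternating groups

Let $n\ge8$ be congruent to $0$ or $1$ modulo $8$, and put $f_t=T^n-T^{n-1}-t$. This time we remove the ramification at the branch point $t=-\mu/\lambda$, where the inertia has order $2$.

**Claim 5.** *Let $U,V$ be coprime non-zero integers such that $\lambda U+\mu V$ is a non-zero square. Then the splitting field of $f_{U/V}$ is unramified at every prime $\ell\nmid UV$. It is also unramified at a prime $\ell\mid V$ if $\ell\nmid n$ and $n\mid v_\ell(V)$.*

*Proof.* Let $\ell\nmid UV$. If $\ell\mid n(n-1)$, then $\ell$ divides exactly one of $\lambda$ and $\mu$, and the discriminant (1.1) is an $\ell$-adic unit. Otherwise $\ell$ is odd, and the reduction of $f_{U/V}$ has at most one multiple root, which is double. The inertia group is then trivial or generated by a transposition. Since the discriminant has even valuation, inertia acts by even permutations. So it is trivial.

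If $v_\ell(V)=nj>0$, then $\ell^{nj}f_{U/V}(T/\ell^j)$ reduces to $T^n-\gamma$ with $\gamma\neq0$. This is separable when $\ell\nmid n$. ∎

Next we fix congruence conditions that force the Galois group to be $A_n$. Put
$$t(s)=-\frac{s^2+\mu}{\lambda}\quad(n\text{ even}),\qquad t(s)=\frac{\mu}{s^2-\lambda}\quad(n\text{ odd}).$$
By (1.1), the discriminant of $f_{t(s)}$ is $t(s)^{n-2}s^2$ in the first case and $t(s)^{n-1}s^2$ in the second. In both cases it is a square. The Galois group of $f_t$ over $\mathbb Q(t)$ is $S_n$, as the specialization $t=p/a^n$ from Theorem 1 shows. Since $[\mathbb Q(s):\mathbb Q(t(s))]=2$, the Galois group over $\mathbb Q(s)$ is $A_n$.

By Hilbert's irreducibility theorem, there is an integer $s_0$ with $s_0(s_0^2-\lambda)\ne0$ such that $f_{t(s_0)}$ has group $A_n$. By Chebotarev's theorem, we can choose three distinct primes, not dividing $n(n-1)s_0(s_0^2+\mu)(s_0^2-\lambda)$, modulo which $f_{t(s_0)}$ has the factorization types
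$$
\begin{array}{llll}
(3,1,\dots,1), & (n-1,1), & (n-3,3) & \text{if $n$ is even},\\
(3,1,\dots,1), & (n-2,1,1), & (n) & \text{if $n$ is odd}.
\end{array}
$$
Let $M$ be their product.

**Claim 6.** *If $s\in\mathbb Q$ has denominator prime to $M$ and $s\equiv s_0\pmod M$, then $f_{t(s)}$ has Galois group $A_n$.*

*Proof.* The Galois group lies in $A_n$ and contains elements of the three cycle types above. If $n$ is even, it is doubly transitive.

If $n$ is odd, the group is transitive, and a non-trivial block would have at least three points. The block containing a fixed point of the $(n-2)$-cycle would then meet the support of that cycle, and hence contain it. This is impossible because $n-2>n/2$.

So in both cases the group is primitive. It contains a $3$-cycle, and hence it is $A_n$ by Jordan's theorem. ∎

We now quote the result of Xiao [12].

(X) *Let $\Phi(x,y)$ be a primitive integral binary quadratic form, irreducible over $\mathbb Q$, and either positive definite or indefinite. Suppose that $\Phi(x,1)\not\equiv x(x+1)\pmod2$. Then, for large $Z$, there are $\gg Z^{3/4}(\log Z)^{-2}$ pairs $(x,p)$ such that $x\in\mathbb Z$, $p=O(Z^{1/4})$ is a prime, and $q=\Phi(x,p^2)$ is a prime not exceeding $Z$.*

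A fixed $p$ occurs in $O(Z^{1/2})$ of these pairs, and a fixed $q$ in $O(Z^{1/4})$. So we can take both $p$ and $q$ larger than $nM$. The proof now divides into three cases.

*Case 1: $n\equiv0\pmod 8$.* We have $\lambda-\mu\equiv1\pmod n$. Since $8\mid n$, this number is a square in $\mathbb Z_\ell$ for every $\ell\mid n$. Choose an integer $c$ with
$$c^2\equiv\lambda-\mu\pmod{n\lambda},\qquad c\equiv s_0\pmod M,$$
and put
$$\Phi(x,y)=\frac{(\lambda Mx+cy)^2+\mu y^2}{\lambda}=\lambda M^2x^2+2cMxy+\frac{c^2+\mu}{\lambda}\,y^2 .$$
The last coefficient is congruent to $1$ modulo $n$ and is prime to $M$. So $\Phi$ is primitive and positive definite, and $\Phi(x,1)\equiv1\pmod2$.

Take $q=\Phi(x,p^2)$ as in (X). We have $q\ne p$, because $p\mid q$ would imply $p\mid x$ and then $p^2\mid q$. Put
$$U=q,\qquad V=-p^4,\qquad z=\lambda Mx+cp^2,\qquad s=z/p^2 .$$

*Case 2: $n\equiv1\pmod8$ and $n$ is not a square.* Now $\lambda+\mu\equiv1\pmod{n-1}$ and $8\mid n-1$. So we can choose $c$ with
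$$c^2\equiv\lambda+\mu\pmod{(n-1)\mu},\qquad c\equiv s_0\pmod M .$$
Put
$$\Phi(x,y)=\frac{(\mu Mx+cy)^2-\lambda y^2}{\mu}=\mu M^2x^2+2cMxy+\frac{c^2-\lambda}{\mu}\,y^2 .$$
As in Case 1, this form is primitive and $\Phi(x,1)\equiv1\pmod 2$. It is indefinite, and it is irreducible because $\lambda$ is not a square. Take $q=\Phi(x,p^2)$ as in (X); again $q\neq p$. Put
$$U=p^4,\qquad V=q,\qquad z=\mu Mx+cp^2,\qquad s=z/p^2 .$$

*Case 3: $n$ is an odd square.* Here we use Claim 1 instead of (X). Put
$$\kappa=\sqrt\lambda\in\mathbb Z,\qquad \mu_0=\mu/4,\qquad M_1=n\mu_0M .$$
Let $\mathcal P$ be the set of primes $p>M_1$ with
$$\kappa p+1\equiv\mu_0\pmod{\mu_0^2},\qquad (s_0-\kappa)p\equiv2\pmod M .$$
These conditions define a reduced residue class, so $\mathcal P$ has positive density. Put
$$v=1+M_1x,\qquad h(p)=\frac{\kappa p+1}{\mu_0},\qquad P(x)=\frac{v^n-1}{\mu_0}.$$

We check that $h(p)+P(x)$ has no fixed prime divisor. Its value $h(p)$ at $x=0$ is congruent to $1$ modulo $\mu_0$ and is prime to $np$. It is also prime to $M$, because $(s_0-\kappa)(\kappa p+1)\equiv s_0+\kappa\pmod M$. For a prime $\ell\nmid M_1p$, we can choose $x$ with $\ell\mid v$, and then $\ell\nmid h(p)+P(x)$.

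Claim 1 now gives a large $p\in\mathcal P$, and $v$ with $1<v<p$, such that $q=(\kappa p+v^n)/\mu_0$ is a prime, $q>n$ and $q\ne p$. Put
$$U=p^2,\qquad V=v^nq,\qquad z=\kappa p+2v^n,\qquad s=z/p .$$

In each of the three cases, $U$ and $V$ are coprime, and direct substitution gives
$$\lambda U+\mu V=z^2,\qquad U/V=t(s),\qquad s\equiv s_0\pmod M .$$
In particular $z\ne0$. By Claim 6, the Galois group of $f_{U/V}$ is $A_n$. By Claim 5, its splitting field is unramified outside $\{p,q\}$; in Case 3 we use that $v$ is prime to $n$. Since $p,q>n$, the ramification is tame. This proves Theorem 3. ∎
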